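\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\xcs}{xcs}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}[1]{\mathfrak{S}(#1)}
\newcommand{\Alt}[1]{\mathfrak{A}(#1)}
\newcommand{\PM}[2]{\mathrm{P}_{\mathrm{match}}^{#1}(#2)}
\newcommand{\PC}[2]{\mathrm{P}_{\mathrm{cycl}}^{#1}(#2)}
\newcommand{\PE}[1]{\mathrm{P}_{\mathrm{even}}(#1)}

\begin{document}

\title[The Price of Symmetry]{The Price of Symmetry for Extended Formulations of Matching Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

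\begin{abstract}
Building on work of Yannakakis, Kaibel, Pashkovich, and Theis proved that symmetric extended formulations for the polytope of $\ell$-edge matchings in~$K_n$ need $\Omega\big(\binom{n}{\lfloor(\ell-1)/2\rfloor}\big)$ inequalities. We show that the minimum size is $\binom{n}{\ell}$, up to a factor polynomial in~$n$, for all $\ell\le(\frac38-\eps)n$. For perfect matchings, the lower bound rises from about $1.755^n$ to $1.937^n$. The formula $\binom n\ell$ does not extend to the whole range: for every~$\ell$ we construct a symmetric formulation of size $(2-c)^n$, with a constant $c>0$. We also triple the exponent in the known lower bound for cycle polytopes. Finally, for a polytope of tournaments, invariance under the even permutations of the nodes raises the minimum size from $O(n^2)$ to $\Omega(2^n/\sqrt n)$.
\end{abstract}
\maketitle

\section{Introduction}

A polytope with many facets may be the projection of a polyhedron with few. A linear description of such a polyhedron is an \emph{extended formulation}, and its \emph{size} is its number of inequalities. For polytopes that come from the complete graph $K_n=(V,E_n)$, $V=[n]$, most natural formulations are \emph{symmetric}: relabeling the nodes only permutes their variables and constraints. We write $\xcs(P)$ for the minimum size of a symmetric formulation of~$P$; the precise definition is in Section~\ref{sec:sym}.

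Our main example is the convex hull $\PM{\ell}{n}$ of the characteristic vectors of the matchings with $\ell$ edges in~$K_n$, where $1\le\ell\le n/2$. It has a simple symmetric formulation. Every such matching joins some $\ell$-set $W\subseteq V$ to its complement. Take a variable $z_W$ for each $\ell$-set~$W$, variables $y_{W,u,v}\ge0$ for $u\in W$ and $v\notin W$, and the constraints
\begin{equation}\label{eq:bip}
 \sum_W z_W=1,\qquad
 \sum_{v\notin W}y_{W,u,v}=z_W,\qquad
 \sum_{u\in W}y_{W,u,v}\le z_W .
\end{equation}
Let $x_e$ be the sum of all $y_{W,u,v}$ with $\{u,v\}=e$. Bipartite matching systems are integral, so this maps the solution set onto $\PM{\ell}{n}$. Hence
\begin{equation}\label{eq:upper}
 \xcs(\PM{\ell}{n})\le(\ell+1)(n-\ell)\binom n\ell\le n^2\binom n\ell .
\end{equation}
This construction is not new. It is Balas' formulation for a union of polytopes~\cite{Bal85}. Faenza, Fiorini, Grappe, and Tiwary~\cite{FFGT15} and Szusterman~\cite{Szu26} use the same idea, but they give up symmetry and keep only some of the sets~$W$.

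The first lower bound is due to Yannakakis~\cite{Yan91}, who showed that symmetric formulations of the perfect matching polytope $\PM{n/2}{n}$ have size roughly $\binom{n}{n/4}\approx1.755^n$ at least. Kaibel, Pashkovich, and Theis~\cite{KPT12} extended his method and obtained
\begin{equation}\label{eq:KPT}
 \xcs(\PM{\ell}{n})=\Omega\left(\binom{n}{\lfloor(\ell-1)/2\rfloor}\right).
\end{equation}
They also found non-symmetric formulations of size $2^{O(\ell)}n^2\log n$. For $\ell=\lfloor\log n\rfloor$, symmetry therefore costs a superpolynomial factor. They proved similar results for the polytope $\PC{\ell}{n}$ of cycles of length~$\ell$.

Since then, the method has been recast algebraically by Braun and Pokutta~\cite{BP12} and carried over to symmetric semidefinite formulations~\cite{BBH17}. Tight symmetric bounds are known for the permutahedron~\cite{Pas14} and for the spanning tree polytope~\cite{Pok26}. For perfect matchings, lower bounds $2^{\Omega(n)}$ without any symmetry assumption were proved by Rothvoss~\cite{Rot17} for linear formulations and recently in~\cite{OAI26} for semidefinite ones. Bounds of this kind cannot determine the symmetric size, because non-symmetric formulations of size $2^{n/2}n^{O(1)}$ exist~\cite{FFGT15}. To our knowledge, \eqref{eq:KPT} has remained the best lower bound on $\xcs(\PM{\ell}{n})$.

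\medskip
Our main result is that the formulation~\eqref{eq:bip} is optimal up to a polynomial factor in most of the range. For every fixed $\eps>0$,
\[
 \xcs(\PM{\ell}{n})=\binom n\ell\cdot n^{\pm O(1)}
 \qquad\text{for all }\ell\le(\tfrac38-\eps)n
\]
(Thm.~\ref{thm:lower} and Cor.~\ref{cor:tight}). For $\ell\ge3n/8$, and so for perfect matchings, we obtain the lower bound $1.937^n$ (Cor.~\ref{cor:pm}). One might expect the displayed formula to hold up to $\ell=n/2$, in which case Edmonds' description of the perfect matching polytope would be essentially optimal among symmetric formulations. We disprove this by constructing symmetric formulations of size $(2-c)^n$ (Thm.~\ref{thm:upper}).

The reduction from symmetric formulations to functions that depend on few nodes follows~\cite{Yan91,KPT12}; see~\cite{CLRS16} for the related connection to the Sherali--Adams hierarchy. The new part is the analysis of these functions. The proof of~\eqref{eq:KPT} uses polynomial interpolation, which limits it to about $\ell/2$ nodes. We instead fix a matching and compare odd sets that have bounded slack, as Rothvoss~\cite{Rot17} does in a different setting. On such sets, a function of up to $\ell-O(1)$ nodes behaves like a mixture of binomial probabilities, and Liouville's theorem shows that the slack is not such a mixture.

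We add two further results. The exponent in the lower bound of~\cite{KPT12} for short cycles improves from $\ell/12$ to $\ell/4$ (Thm.~\ref{thm:cycle}). And for the polytope of even tournaments, symmetry under even node permutations costs an exponential factor (Thm.~\ref{thm:gap}). Exponential gaps were known for other groups, namely for regular polygons~\cite{GPT13} and for the parity polytope with its full symmetry group~\cite{FSP15}.

Section~\ref{sec:sym} collects definitions and the tools we quote. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the upper bound for matchings. Cycles are treated in Section~\ref{sec:cycle} and tournaments in Section~\ref{sec:gap}. Section~\ref{sec:concl} lists what remains open.

\section{Symmetric Extensions and Subcubes}\label{sec:sym}

We write $E(S)$ for the set of edges inside $S\subseteq V$, $\delta(v)$ for the set of edges at~$v$, and $x(F)=\sum_{e\in F}x_e$. The falling factorial is $(x)_j=x(x-1)\cdots(x-j+1)$. The symmetric and alternating groups on $[n]$ are $\Sym n$ and $\Alt n$. The notion of symmetry is that of~\cite{KPT12}.

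\begin{definition}
Let a finite group $G$ act on a polytope $P$ by affine maps. An \emph{extension} of~$P$ is a polyhedron $Q$ with an affine map $p$ such that $p(Q)=P$. Its \emph{size} is the number of facets of~$Q$. It is \emph{symmetric} if for every $\pi\in G$ there is an isometry $\varkappa_\pi$ with $\varkappa_\pi(Q)=Q$ and $p(\varkappa_\pi(y))=\pi.p(y)$ for all $y\in Q$. The minimum size of a symmetric extension is $\xcs_G(P)$. We omit $G$ when it is $\Sym n$ permuting the nodes of~$K_n$.
\end{definition}

\begin{proposition}[{\cite[Sect.~2]{KPT12}}]\label{prop:KPT}
Let $G$ act on a polytope $P$ with vertex set~$X$.
\begin{enumerate}
\item[(a)] An extended formulation defines a symmetric extension if every $\pi\in G$ is induced, via the projection, by a permutation of the variables that preserves the set of constraints.
\item[(b)] If $P$ has a symmetric extension of size $d$, then it has an extension $Q$ that is the intersection of $\RR_+^d$ with an affine subspace, and a map $s:X\to Q$ with $p(s(x))=x$, such that the set $\{s_1,\dots,s_d\}$ of coordinate functions of $s$ is invariant under the action $(\pi.f)(x)=f(\pi^{-1}.x)$.
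\item[(c)] Let a face $F$ of $P$ project onto a polytope $P'$ on which a group $G'$ acts. If every element of $G'$ is induced by an element of $G$ that preserves $F$, then $\xcs_{G'}(P')\le\xcs_G(P)$.
\end{enumerate}
\end{proposition}

The subgroup lemma of~\cite{Yan91,KPT12} covers indices up to about $\binom n{n/4}$. We need the following stronger classical result.

\begin{theorem}[{\cite[Thms.~5.2A and~5.2B]{DM96}}]\label{thm:DM}
Let $n\ge10$, $1\le w\le n/2$, and $G\in\{\Sym n,\Alt n\}$. If a subgroup $\Gamma\le G$ has index less than both $\binom nw$ and $\frac12\binom n{\lfloor n/2\rfloor}$, then there is a set $W\subseteq[n]$ with $|W|<w$ such that $\Gamma$ contains all even permutations that fix $W$ pointwise.
\end{theorem}

A standard averaging argument moves the invariance in Proposition~\ref{prop:KPT}(b) from the vertices to the inequalities.

\begin{lemma}\label{lem:average}
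Let $P$ have a symmetric extension of size $d\ge1$. Let $G$ act on a finite set $\mathcal R$ of valid inequalities for~$P$, whose slacks satisfy $\sigma(\pi.R,\pi.x)=\sigma(R,x)$. Then, for every vertex~$x$, the function $\sigma(\cdot,x)$ on $\mathcal R$ is a sum of nonnegative functions, each invariant under a subgroup of index at most~$d$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of $s_1,\dots,s_d$ and the constant function~$1$. By linear programming duality, $\sigma(R,\cdot)=\sum_{f\in\mathcal F}\alpha_f(R)f$ with $\alpha_f(R)\ge0$. The same identity holds with the coefficients
\[
 \bar\alpha_f(R)=\frac1{|G|}\sum_{\pi\in G}\alpha_{\pi.f}(\pi.R),
\]
because $(\pi.f)(\pi.x)=f(x)$. The function $\bar\alpha_f$ is invariant under the stabilizer of~$f$. The index of this stabilizer is the size of the orbit of~$f$, which is at most~$d$.
\end{proof}

\begin{definition}
For disjoint $A,B\subseteq V$, the \emph{subcube function} $[A,B]$ maps $S\subseteq V$ to $1$ if $A\subseteq S$ and $B\cap S=\varnothing$, and to $0$ otherwise. Its \emph{width} is $|A|+|B|$.

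Given a matching $M$, a node of $S$ is \emph{single} if $M$ does not match it to another node of~$S$. The number of singles is $q_M(S)=|S|-2|M\cap E(S)|$.
\end{definition}

For odd $|S|$, the inequality $2x(E(S))\le|S|-1$ is valid for $\PM{\ell}{n}$. Its slack at $M$ is $q_M(S)-1$.

\begin{lemma}\label{lem:subcube}
Let $n\ge10$, $1\le w\le n/2$, and $\xcs(\PM{\ell}{n})<\binom nw\le\frac12\binom n{\lfloor n/2\rfloor}$. For every matching $M$ with $\ell$ edges and every odd~$m$, the function $q_M-1$ on the $m$-subsets of $V$ is a conic combination of subcube functions of width at most~$w$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:average} to the inequalities of the $m$-sets. By Theorem~\ref{thm:DM}, each summand is invariant under the even permutations fixing some set $W$ pointwise, where $|W|<w$. These permutations are transitive on the subsets of $V\setminus W$ of any given size. So the summand is a nonnegative function of $S\cap W$.
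\end{proof}

\section{A Tight Bound on Symmetric Extensions of $\PM{\ell}{n}$}\label{sec:lower}

This section contains our main theorem.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is an integer $C$ such that
\[
 \xcs(\PM{\ell}{n})\ge\binom nw
\]
for all integers $n,\ell,w$ with $\ell\le n/2$ and $1\le w\le\min\{\ell-C,(\frac38-\eps)n\}$.
\end{theorem}

Take $w=\ell-C$ and use~\eqref{eq:upper} to get the first corollary; its lower bound is trivial for $\ell\le C$. Logarithms are binary.

\begin{corollary}\label{cor:tight}
For every $\eps>0$ there is a $C$ such that, for $1\le\ell\le(\frac38-\eps)n$,
\[
 n^{-C}\binom n\ell\le\xcs(\PM{\ell}{n})\le n^2\binom n\ell .
\]
In particular, $\xcs(\PM{\lfloor\log n\rfloor}{n})=n^{\log n-\log\log n\pm O(1)}$.
\end{corollary}

The second corollary follows from $(8/3)^{3/8}(8/5)^{5/8}=1.9378\ldots$

\begin{corollary}\label{cor:pm}
For large $n$ and $3n/8\le\ell\le n/2$, we have $\xcs(\PM{\ell}{n})\ge1.937^n$.
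\end{corollary}

The proof of Theorem~\ref{thm:lower} rests on a fact about a cone of fixed dimension. For odd~$L$ let $I_L=\{1,3,\dots,L\}$. For $\lambda>0$ let $\mathcal K_L(\lambda)\subseteq\RR^{I_L}$ be the cone generated by the vectors
\[
 \Big(\tbinom qa\lambda^{q-a}\Big)_{q\in I_L},\qquad a=0,1,\dots,L .
\]
This cone is closed. It contains the last unit vector, which is the generator for $a=L$. It also contains $\big(\binom qa\mu^{q-a}\big)_{q\in I_L}$ for every $\mu\ge\lambda$, because
\begin{equation}\label{eq:mu}
 \binom qa\mu^{q-a}=\sum_{b\ge a}\binom ba(\mu-\lambda)^{b-a}\binom qb\lambda^{q-b}.
\end{equation}

\begin{lemma}\label{lem:cone}
For $\frac12<\lambda<1$ there is an odd $L$ with $(q-1)_{q\in I_L}\notin\mathcal K_L(\lambda)$.
\end{lemma}

\begin{proof}
Suppose the vector lies in the cone for every odd~$L$. The coefficient of the $a$-th generator is bounded independently of~$L$, by the equation for the odd $q\in\{a,a+1\}$. A diagonal argument therefore gives numbers $c_0,c_1,\ldots\ge0$ such that
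\[
 g_q:=\sum_{a=0}^qc_a\binom qa\lambda^{q-a}\qquad(q=0,1,2,\dots)
\]
equals $q-1$ for all odd~$q$. Since $g_{q+1}\ge\lambda g_q$, we have $0\le g_q\le2q$ for all~$q$. For real $y>1$, rearranging nonnegative terms gives
\[
 \sum_{a\ge0}c_a(y-\lambda)^{-a-1}=\sum_{q\ge0}g_qy^{-q-1}<\infty .
\]
So the series on the left converges for all complex $y$ outside the disc $\Delta=\{y:|y-\lambda|\le1-\lambda\}$. The function
\[
 \Phi(y)=\sum_{a\ge0}c_a(y-\lambda)^{-a-1}-\frac1{(y-1)^2}+\frac1{y-1}
\]
is holomorphic outside $\Delta$ and tends to $0$ at infinity. For $|y|>1$ it equals $\sum_{q\ge0}(g_q-q+1)y^{-q-1}$. Only even $q$ contribute to this sum, so $\Phi(y)=-\Phi(-y)$ for $|y|>1$.

Since $\lambda>\frac12$, the discs $\Delta$ and $-\Delta$ are disjoint, and the complement of their union is connected. Thus $\Phi(y)$ and $-\Phi(-y)$ agree on that complement and together define an entire function. By Liouville's theorem it is zero. But its coefficient of $y^{-1}$ is $g_0+1\ge1$.
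\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the theorem fails for some~$\eps$. Then there is a sequence of triples $(n,\ell,w)$ with $\ell\le n/2$ and
\[
 \ell-w\to\infty,\qquad 1\le w\le(\tfrac38-\eps)n,\qquad \xcs(\PM{\ell}{n})<\tbinom nw .
\]
All limits below refer to this sequence, and we discard finitely many of its terms when needed.

Let $m$ be the largest odd integer not exceeding $\min\{n/2,3\ell/2\}$. Then $\ell-2\le m\le3\ell/2$ and $m\le n-m$. Moreover $\limsup w/m\le\max\{\frac34-2\eps,\frac23\}<\frac34$. So there is a constant $\lambda\in(\frac12,1)$ with
\begin{equation}\label{eq:lambda}
 1-w/m\ge\lambda^2 .
\end{equation}
Fix $L$ as in Lemma~\ref{lem:cone} and write $\mathcal K=\mathcal K_L(\lambda)$. Fix a matching $M$ with $\ell$ edges. By Lemma~\ref{lem:subcube}, on the $m$-sets we have
\begin{equation}\label{eq:rep}
 q_M-1=\sum_{|A|+|B|\le w}c_{A,B}\,[A,B]\qquad\text{with }c_{A,B}\ge0 .
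\end{equation}
We will average this identity over sets with $1,3,\dots,L$ singles and conclude that $(q-1)_{q\in I_L}\in\mathcal K$.

\smallskip\noindent\emph{Random sets with few singles.}
For integers $i,j\ge0$ with $i+j\in I_L$, put $k=(m+i-j)/2$. Choose $k$ edges of $M$ uniformly at random, and let $U$ be the set of their ends. Delete a uniformly random $i$-subset of~$U$ and add a uniformly random $j$-subset of $V\setminus U$. The result is an $m$-set~$S$. Let $\Pr_{i,j}$ denote the law of this experiment, and put
\[
 \Pr\nolimits_q=\sum_{i+j=q}2^{-q}\binom qi\Pr\nolimits_{i,j}\qquad(q\in I_L).
\]
Under $\Pr_q$ we have $q_M(S)\le q$. Equality holds unless both ends of some edge of $M$ are deleted, or both are added, and this has probability $O(L^2/m)$. Hence the expectations satisfy
\begin{equation}\label{eq:mean}
 \mathbb E_q[q_M(S)-1]\to q-1 .
\end{equation}

\smallskip\noindent\emph{Splitting the subcubes.}
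Consider a pair $(A,B)$ in~\eqref{eq:rep}. Let $M'$ be the set of edges of $M$ that meet $A\cup B$, and let $s=\ell-|M'|$. Then $s\ge\ell-w\to\infty$. For $R\subseteq M'$, let $\mathcal E=\mathcal E(A,B,R)$ be the event that $[A,B](S)=1$ and that the chosen edges in $M'$ are exactly those of~$R$. Put $v(\mathcal E)=(\Pr_q[\mathcal E])_{q\in I_L}$. We claim that, in the $1$-norm,
\begin{equation}\label{eq:claim}
 \dist(v(\mathcal E),\mathcal K)\le o(1)\,\|v(\mathcal E)\|\qquad\text{uniformly in }A,B,R .
\end{equation}

The claim finishes the proof. Indeed, by~\eqref{eq:rep} the vector $u=(\mathbb E_q[q_M(S)-1])_{q\in I_L}$ is a conic combination of the vectors $v(\mathcal E)$. The $1$-norm is additive on nonnegative vectors, so~\eqref{eq:claim} gives $\dist(u,\mathcal K)\le o(1)\|u\|$. As $\mathcal K$ is closed, \eqref{eq:mean} yields $(q-1)_{q\in I_L}\in\mathcal K$, contrary to the choice of~$L$.

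\smallskip\noindent\emph{Proof of the claim.}
Choose, along any subsequence, events $\mathcal E$ with $v=v(\mathcal E)\ne0$. It suffices to find a further subsequence along which $v/\|v\|$ converges to a point of~$\mathcal K$.

Let $V(R)$ be the set of ends of the edges in~$R$. For $\mathcal E$ to occur, the $a=|B\cap V(R)|$ nodes of $B$ in $U$ must be deleted, the $b=|A\setminus V(R)|$ nodes of $A$ outside $U$ must be added, and no other node of $A\cup B$ may be deleted or added. In particular $a+b\le L$. Counting gives
\[
 \Pr\nolimits_{i,j}[\mathcal E]=H(k)\cdot
 \frac{\binom{2k-|A|+b-a}{i-a}}{\binom{2k}{i}}\cdot
 \frac{\binom{n-2k-|B|+a-b}{j-b}}{\binom{n-2k}{j}},
 \qquad
 H(k)=\frac{\binom s{k-|R|}}{\binom\ell k},
\]
where a binomial coefficient with negative lower index is zero.

Pass to a subsequence along which $a$ and $b$ are constant and
\[
 1-\frac{|A|}m\to\alpha,\qquad
 1-\frac{|B|}{n-m}\to\beta,\qquad
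 \frac m{2\ell}\to\kappa,\qquad
 \frac{m/2-|R|}s\to\theta .
\]
Here $\kappa\in[\frac12,\frac34]$. We have $\theta\in[0,1]$, because $H(k)\ne0$ for some $k$ with $|2k-m|\le L$. From $n-m\ge m$ and~\eqref{eq:lambda} we get $\alpha,\beta\in[\lambda^2,1]$ and $\alpha\beta\ge\lambda^2$. Since $i,j,a,b$ are bounded,
\begin{equation}\label{eq:asym}
 \Pr\nolimits_{i,j}[\mathcal E]=(1+o(1))\,m^{-a}(n-m)^{-b}\,H(k)\,(i)_a(j)_b\,\alpha^{i-a}\beta^{j-b}.
\end{equation}
The function $H$ satisfies
\[
 H(k+1)\,(k+1-|R|)(\ell-k)=H(k)\,(s-k+|R|)(k+1),
\]
also where it vanishes. Dividing by $s\ell$, we obtain for $|2k-m|\le L$
\begin{equation}\label{eq:H}
 H(k+1)\,\big(\theta(1-\kappa)+o(1)\big)=H(k)\,\big((1-\theta)\kappa+o(1)\big).
\end{equation}

Suppose first that $0<\theta<1$. Define $\tau>0$ by $\tau^2=\frac{(1-\theta)\kappa}{\theta(1-\kappa)}$. By~\eqref{eq:H}, $H(k)$ equals $(1+o(1))\tau^{i-j}$ times a factor independent of $i$ and~$j$. By~\eqref{eq:asym}, $v/\|v\|$ converges to a positive multiple of the vector with entries
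\[
 \sum_{i+j=q}2^{-q}\binom qi(i)_a(j)_b(\alpha\tau)^{i-a}(\beta/\tau)^{j-b}
 =2^{-a-b}(q)_{a+b}\,\mu^{q-a-b},
\]
where $\mu=\frac12(\alpha\tau+\beta/\tau)\ge\sqrt{\alpha\beta}\ge\lambda$. This vector lies in $\mathcal K$ by~\eqref{eq:mu}.

If $\theta=0$, then~\eqref{eq:H} gives $H(k)\le o(1)H(k+1)$. By~\eqref{eq:asym}, $\Pr_{i,j}[\mathcal E]\le o(1)\Pr_{i+2,j}[\mathcal E]$ whenever $i+j\le L-2$. If $\theta=1$, we get $\Pr_{i,j}[\mathcal E]\le o(1)\Pr_{i,j+2}[\mathcal E]$ in the same way. In both cases $v_q\le o(1)v_{q+2}$ for $q<L$. So $v/\|v\|$ converges to the last unit vector, which lies in~$\mathcal K$.
\end{proof}

\section{A Symmetric Extension of Size $(2-c)^n$}\label{sec:upper}

We now show that Corollary~\ref{cor:tight} needs some restriction on $\ell/n$.

\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that $\xcs(\PM{\ell}{n})\le(2-c)^n$ for all large $n$ and all $\ell\le n/2$.
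\end{theorem}

\begin{corollary}
There is a constant $c'>0$ such that $\xcs(\PM{\ell}{n})\le2^{-c'n}\binom n\ell$ for all large $n$ and $(\frac12-c')n\le\ell\le n/2$.
\end{corollary}

Almost all odd sets have close to $n/2$ nodes. We will express their slacks through an exponentially smaller family of subcube functions. The first step is an identity that writes the slack, up to controlled higher-order terms, as a nonnegative sum over subsets.

\begin{lemma}\label{lem:poly}
Let $r$ and $m'$ be odd positive integers, put $D=4r$ and $h=\frac{m'+1}2-r$, and suppose $h\ge D$. There are numbers $\omega_0,\dots,\omega_h\ge0$ and $\gamma_2,\dots,\gamma_D$ with $|\gamma_a|\le3^a$ such that, for every matching $M$ and every set $S'$ of $m'$ nodes, $q=q_M(S')$ satisfies
\begin{equation}\label{eq:poly}
 q-1+\sum_{a=2}^D\gamma_a\binom qa=\sum_{W\subseteq S',\ |W|=2h}\omega_{|M\cap E(W)|}.
\end{equation}
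\end{lemma}

\begin{proof}
We use Vandermonde's identity in the form
\begin{equation}\label{eq:vdm}
 \frac{(x-y)_N}{(x)_N}=\sum_{j=0}^N(-1)^j\binom Nj\frac{(y)_j}{(x)_j}.
\end{equation}
Put $\eta=h-\frac12$ and $k=\frac{m'-1}2$, so that $k-\eta=r-\frac12$. Let $W$ be a uniformly random $2h$-subset of $S'$ and let $t=|M\cap E(W)|$. The set $S'$ contains $\frac{m'-q}2$ edges of~$M$, so
\[
 \mathbb E\,(t)_j=\Big(\frac{m'-q}2\Big)_j\,\frac{(2h)_{2j}}{(m')_{2j}}
 =\Big(\frac{m'-q}2\Big)_j\,\frac{(h)_j(\eta)_j}{(m'/2)_j(k)_j}.
\]
By~\eqref{eq:vdm},
\begin{equation}\label{eq:Pi}
 \frac{\mathbb E\,(h-t)_D}{(h)_D}=\Pi(q):=\sum_{j=0}^D(-1)^j\binom Dj\frac{(m'/2-q/2)_j}{(m'/2)_j}\,\frac{(\eta)_j}{(k)_j}.
\end{equation}
We regard $\Pi$ as a polynomial of degree at most $D$ and evaluate it at $0,1,\dots,D$.

Let $q<D$ be odd, and apply~\eqref{eq:Pi} to any matching with $q$ singles in an $m'$-set. Since $W$ omits $2r-1$ nodes, the integer $h-t$ satisfies $0\le h-t\le\frac{q-1}2+r<D$. Hence $\Pi(q)=0$.

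For $q=0$, \eqref{eq:vdm} gives $\Pi(0)=(r-\frac12)_D/(k)_D$. The numerator has $3r$ negative factors and $r$ is odd, so $\Pi(0)<0$.

For $q=2i\le D$, expand $(m'/2-i)_j/(m'/2)_j$ by~\eqref{eq:vdm}, with summation index~$e$. Exchange the two sums and apply~\eqref{eq:vdm} to the sum over~$j$. This gives
\[
 \Pi(2i)=\sum_{e=0}^i\binom ie\frac{(\eta)_e}{(m'/2)_e}\,\frac{(D)_e\,(r-\frac12)_{D-e}}{(k)_D}.
\]
For $e\le i\le2r$ we have $0\le(\eta)_e\le(m'/2)_e$ and
\[
 \left|\frac{(D)_e\,(r-\frac12)_{D-e}}{(r-\frac12)_D}\right|=\prod_{j=0}^{e-1}\frac{4r-j}{3r-\frac12-j}\le2^e .
\]
Thus $|\Pi(2i)|\le3^i|\Pi(0)|$.

The polynomial $\Psi=\Pi/|\Pi(0)|$ therefore satisfies $\Psi(0)=-1$, $\Psi(1)=0$, and $|\Psi(q)|\le2^q$ for $q=0,\dots,D$. Its Newton expansion $\Psi(q)=\sum_{a=0}^D\gamma_a\binom qa$ has coefficients $\gamma_a=\sum_q(-1)^{a-q}\binom aq\Psi(q)$. So $\gamma_0=-1$, $\gamma_1=1$, and $|\gamma_a|\le3^a$. Now~\eqref{eq:poly} follows from~\eqref{eq:Pi}, with $\omega_t$ a fixed positive multiple of $(h-t)_D$.
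\end{proof}

Fix a small constant $\rho\in(0,10^{-5})$. Choose odd integers $r=\rho n+O(1)$ and $m'=n/600+O(1)$, and let $D$ and $h$ be as in Lemma~\ref{lem:poly}. Call a pair $(A,B)$ of disjoint node sets \emph{admissible} if
\[
 |A|\le\tfrac n2-r+1\text{ and }B=\varnothing,
 \qquad\text{or}\qquad
 |A|\le\tfrac n2-\tfrac n{700}\text{ and }|B|\le D+2 .
\]
By Hoeffding's inequality, the number of admissible pairs is at most
\[
 2^ne^{-2(r-1)^2/n}+2^ne^{-2n/700^2}\sum_{j\le D+2}\binom nj .
\]
We take $\rho$ so small that this is $2^{n-\Omega(n)}$.

\begin{lemma}\label{lem:admissible}
Let $n$ be large, $M$ a matching, and $m$ odd with $|m-n/2|\le r$. On the $m$-subsets of $V$, the function $q_M-1$ lies in the cone $\mathcal C$ generated by the functions $[A,B]$ with $(A,B)$ admissible.
\end{lemma}

\begin{proof}
Put $T=(m-m')/2$. For an $m$-set $S$ write $q=q_M(S)$ and $p=|M\cap E(S)|$. We explore $S$ by a random process, in the spirit of the protocols of~\cite{FFGT15}. Repeatedly pick one of the remaining nodes of $S$ uniformly at random. If it is single, remove it. Otherwise remove its edge of~$M$, that is, the node and its partner. Stop as soon as $T$ edges or $D+1$ singles have been removed. Since $2T+D<m$, the process does not run out of nodes. Let $F_a(S)$ be the probability that exactly $a$ singles are removed.

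A \emph{run} is a sequence of picked nodes, each marked as single or not. As a function of $S$, the probability of a given run is a constant times $[A,B]$. Here $A$ is the set of removed nodes and $B$ is the set of partners of the removed singles. If the run removes $a$ singles, then $q-a$ counts the singles outside~$A$. So $(q-a)[A,B]$ is a sum of subcube functions, each obtained by adding one node to $A$ and at most one node to~$B$. All these pairs are admissible: their second sets have at most $D+2$ nodes, and their first sets have at most
\[
 2T+D+1\le\tfrac n2+5r-m'+1\le\tfrac n2-\tfrac n{700}
\]
nodes. Hence $F_a\in\mathcal C$ and $(q-a)F_a\in\mathcal C$. Since $\sum_aF_a=1$, writing $q-1=(a-1)+(q-a)$ for $a\ge1$ shows that
\begin{equation}\label{eq:first}
 (q-1)-\Big((q-1)F_0+\sum_{a=2}^DF_a\Big)\in\mathcal C .
\end{equation}
It remains to show that the term in large parentheses lies in~$\mathcal C$.

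Let $a\le D$. A fixed order of $a$ singles and $T$ edges, ending with an edge, occurs with probability $2^T(p)_T(q)_a$ divided by the product of the numbers of nodes remaining before the steps. This denominator does not depend on~$S$. In particular $F_0=2^T(p)_T/\prod_{t<T}(m-2t)$, and
\[
 F_a=\nu_a\binom qaF_0
\]
with a constant~$\nu_a$. To bound $\nu_a$ from below, put $T_1=\lceil m/4\rceil$ and keep only the orders in which all singles precede edge number $T_1+1$. There are $\binom{T_1+a}a\ge(m/4)^a/a!$ of them. In such an order, at most $m$ nodes remain before each single. Before edge number $t+1$, at most $m-2t$ nodes remain, and exactly $m-2t-a$ if $t\ge T_1$. Therefore
\[
 \nu_a\ge4^{-a}\prod_{t=T_1}^{T-1}\frac{m-2t}{m-2t-a}
 \ge4^{-a}\exp\Big(a\sum_{t=T_1}^{T-1}\frac1{m-2t}\Big)\ge3^a .
\]
The last step holds because the sum is $\frac12\ln\frac m{2m'}+o(1)$ and $\frac m{2m'}>145$.

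Let $\Psi(q)$ be the left-hand side of~\eqref{eq:poly}. A run without singles removes a set $A$ of $2T$ nodes and leaves $S'=S\setminus A$, which has $m'$ nodes and $q$ singles. By Lemma~\ref{lem:poly}, $\Psi(q)[A,\varnothing]$ is a conic combination of functions $[A\cup W,\varnothing]$ with $|A\cup W|=m-2r+1\le\frac n2-r+1$. Hence $\Psi(q)F_0\in\mathcal C$. Since $\gamma_a\le3^a\le\nu_a$, we conclude that
\[
 (q-1)F_0+\sum_{a=2}^DF_a=\Psi(q)F_0+\sum_{a=2}^D\Big(1-\frac{\gamma_a}{\nu_a}\Big)F_a\in\mathcal C .
\]
Adding this to~\eqref{eq:first} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Edmonds' theorem~\cite{Edm65}, the convex hull of all matchings is described by $x\ge0$, $x(\delta(v))\le1$ for $v\in V$, and $2x(E(S))\le|S|-1$ for odd~$|S|$. Adjacent vertices of this polytope are matchings whose sizes differ by at most one~\cite{Chv75}. Adding the equation $x(E_n)=\ell$ thus describes $\PM{\ell}{n}$.

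For every odd $m$ with $|m-n/2|\le r$ and every admissible $(A,B)$, introduce a variable $y_{m,A,B}\ge0$. Replace the inequality of each such $m$-set $S$ by the equation
\[
 m-1-2x(E(S))=\sum_{(A,B)\text{ admissible}}[A,B](S)\,y_{m,A,B}.
\]
The new constraints imply the replaced ones. By Lemma~\ref{lem:admissible}, every matching with $\ell$ edges extends to a solution. So we have an extended formulation of $\PM{\ell}{n}$, and it is symmetric by Proposition~\ref{prop:KPT}(a). By Hoeffding's inequality, at most $2^{n+1}e^{-2r^2/n}$ odd-set inequalities remain. Together with the nonnegativity and degree constraints, the size is $2^{n-\Omega(n)}$.
\end{proof}

\section{Extensions for Cycle Polytopes}\label{sec:cycle}

The reduction from matchings to cycles in~\cite{KPT12}, adapted from~\cite{Yan91}, spends six nodes of the cycle on each matching edge. It gives a lower bound of order $\binom{\lfloor n/3\rfloor}{\lfloor(\lfloor\ell/6\rfloor-1)/2\rfloor}$. Four nodes per edge are enough.

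\begin{theorem}\label{thm:cycle}
Let $4\le\ell\le n$, $\bar\ell=\ell\bmod4$, and $N=\lfloor(n-\bar\ell)/2\rfloor$. Then
\[
 \xcs(\PM{\lfloor\ell/4\rfloor}{N})\le\xcs(\PC{\ell}{n})\le\ell\,n^{\lceil\ell/2\rceil+1}.
\]
\end{theorem}

Together with Theorem~\ref{thm:lower}, this has the following consequence.

\begin{corollary}
We have $n^{(1/4-o(1))\log n}\le\xcs(\PC{\lfloor\log n\rfloor}{n})\le n^{(1/2+o(1))\log n}$. For large~$n$, the traveling salesman polytope satisfies $\xcs(\PC{n}{n})\ge1.39^n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Choose distinct nodes $s_1,\dots,s_N,t_1,\dots,t_N$ and let $S=\{s_1,\dots,s_N\}$. The inequalities $x(\delta(s_i))\ge2x_{\{s_i,t_i\}}$ are valid for $\PC{\ell}{n}$. Consider the face on which they all hold with equality and on which $x_{\{s_i,v\}}=0$ for all $v\notin S\cup\{t_i\}$. If a cycle in this face visits $s_i$, it uses $\{s_i,t_i\}$ and exactly one edge of $E(S)$ at~$s_i$. Its edges in $E(S)$ thus form a matching, and each of them accounts for four nodes of the cycle. So $x(E(S))=\lfloor\ell/4\rfloor$ defines a face $F$ of this face.

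Every matching of that size in $S$ comes from a cycle in~$F$: join the paths $t_i,s_i,s_j,t_j$ for its edges $\{s_i,s_j\}$, and $\bar\ell$ of the other $n-2N$ nodes, in any cyclic order. Hence $F$ projects onto $\PM{\lfloor\ell/4\rfloor}{N}$. Permuting the pairs $(s_i,t_i)$ preserves $F$ and induces all permutations of~$S$. The lower bound follows from Proposition~\ref{prop:KPT}(c).

For the upper bound, number the positions on the cycle $1,\dots,\ell$ and fix the nodes at the odd positions. There are at most $n^{\lceil\ell/2\rceil}$ ways to do so. The completions are the matchings of the even positions into the remaining nodes. They form a bipartite matching polytope with at most $\ell n$ inequalities, and the characteristic vector of the cycle is an affine function on it. Taking the union of these polytopes as in~\eqref{eq:bip} gives a symmetric formulation.
\end{proof}

\section{An Exponential Gap}\label{sec:gap}

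Call a tournament on $[n]$ \emph{even} if it has an even number of arcs $(u,v)$ with $u>v$. Let $\PE n$ be the convex hull of the characteristic vectors of the even tournaments. Relabeling the nodes by $\pi$ changes the parity by the number $\inv(\pi)$ of inversions of~$\pi$. So $\Alt n$ acts on $\PE n$.

\begin{theorem}\label{thm:gap}
The polytope $\PE n$ has an extension of size at most $4\binom n2$, whereas
\[
 \xcs_{\Alt n}(\PE n)\ge\frac12\binom n{\lfloor n/2\rfloor}\qquad\text{for }n\ge10 .
\]
\end{theorem}

\begin{proof}
The polytope is affinely isomorphic to the parity polytope of dimension $\binom n2$, and the small extension is the well-known one~\cite{CK04}. Orient the pairs one after another and remember the current parity. The even tournaments are then the source--sink paths of an acyclic digraph with at most $4\binom n2$ arcs, and its flow polytope is an extension.

Suppose there is a smaller symmetric extension than claimed. Let $T_0=\{(u,v):u<v\}$. For every odd permutation $\pi$, the tournament $\pi.T_0$ is odd, so $x(\pi.T_0)\le\binom n2-1$ is valid. Its slack at $T_0$ is $\inv(\pi)-1$. By Lemma~\ref{lem:average} and Theorem~\ref{thm:DM}, on the odd permutations we have
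\[
 \inv(\pi)-1=\sum_jf_j(\pi)\qquad\text{with }f_j\ge0,
\]
where $f_j$ is invariant under left multiplication by the even permutations that fix a set $W_j$ pointwise, and $|W_j|\le\lfloor n/2\rfloor-1$. Thus $f_j(\pi)$ depends only on the restriction of $\pi^{-1}$ to~$W_j$. Extend $f_j$ by this rule to a nonnegative function on $\Sym n$.

The function $g=\inv-1-\sum_jf_j$ vanishes on the odd permutations. Since $\inv$ is a sum of functions of two values of $\pi^{-1}$, the square $g^2$ is a sum of functions that each depend on at most $n-2$ values of $\pi^{-1}$. Such a function is invariant under left multiplication by a transposition, so it has the same sum over the even and the odd permutations. Hence $g^2$ sums to zero over $\Alt n$, and $g=0$. But $g(\mathrm{id})\le-1$.
\end{proof}

To get an example for $\Sym n$, take all tournaments and record the parity in one more $0/1$-coordinate, which odd permutations complement. The flow extension still applies. The resulting polytope has $\PE n$ as a face, so the lower bound carries over by Proposition~\ref{prop:KPT}(c).

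\section{Conclusions}\label{sec:concl}

For $\ell\le(\frac38-\eps)n$, the symmetric extension complexity of $\PM{\ell}{n}$ is $\binom n\ell$ up to a polynomial factor, and for $\ell$ close to $n/2$ it is exponentially smaller. We do not know where the change occurs. Nor do we know the correct base for perfect matchings, which lies between $1.937$ and $2-c$. The constant $\frac38$ comes from the condition $\lambda>\frac12$ in Lemma~\ref{lem:cone}. That condition cannot be weakened, since
\[
 q-1=\sum_{a=0}^q\big(2a-1+(-1)^a\big)\binom qa2^{-q}\qquad\text{for all }q\ge1 .
\]

The constant $C$ in Theorem~\ref{thm:lower} comes from a compactness argument and is not explicit. So for small fixed~$\ell$ the theorem does not improve on~\eqref{eq:KPT}, and we do not know whether $\xcs(\PM{\ell}{n})=\Theta(n^{\ell+1})$ for every fixed~$\ell$. For short cycles, the exponent is only located between $\ell/4$ and $\ell/2$. Finally, we do not know a $0/1$-polytope in $\RR^{E_n}$, invariant under all node permutations, with a gap as large as that of Theorem~\ref{thm:gap}.

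\end{document}
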